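\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\T}{\mathcal T}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\A}{\mathcal A}
\newcommand{\RR}{\mathcal R}
\newcommand{\dv}{\,d\mathrm{vol}_g}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\avg}{avg}

\begin{document}
\title{Smooth approximation of intrinsically convex $W^{2,2}$ surfaces
and the homogenized bending theory of convex shells}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every $W^{2,2}$ isometric immersion of a compact, positively curved surface with Lipschitz boundary is a strong limit of isometric immersions which extend smoothly beyond the boundary. The topology is arbitrary, and the exponent $2$ cannot be lowered.

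For smooth convex shells, this removes the density hypothesis from the homogenized bending theory of Hornung and Vel\v ci\'c.
\end{abstract}

\section{Introduction}

The deformations of a thin shell with finite bending energy are the $W^{2,2}$ isometric immersions of its midsurface \cite{FJMM}. Many constructions in shell theory can be carried out only for immersions which are regular up to the boundary. One therefore needs to know whether these are dense in the energy space.

For flat surfaces they are. This was proved by Pakzad \cite{Pak} on convex domains and by Hornung \cite{Hor} on a large class of Lipschitz domains. For negative curvature they need not be, as Derfner, Kupferman and Maor \cite{DKM} have recently shown. For positive curvature, Hornung and Vel\v ci\'c \cite{HV} proved that $W^{2,2}$ isometric immersions are smooth in the interior. They left open whether such maps can be approximated up to the boundary, even by $W^{2,\infty}$ isometric immersions. For this reason their derivation of a homogenized bending theory is conditional.

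In the first part of this paper we answer that question. Smooth isometric immersions are dense on every Lipschitz domain whose closure has positive curvature, with no restriction on its topology or on the size of the Gauss image. The metric may be perturbed at the same time. Density holds in $W^{2,p}$ for all $2\le p<\infty$, and it fails for every $p<2$.

The closest earlier results concern simplified constraints. Lewicka, Mora and Pakzad \cite{LMoP} proved density of regular \emph{infinitesimal} isometries on elliptic surfaces. Lewicka, Mahadevan and Pakzad \cite{LMaP} treated the equation $\det\nabla^2v=\mathrm{const}>0$ on star-shaped domains, by dilation. A curved surface has no dilations. Moreover, the linearized isometry equation at a $W^{2,2}$ immersion may lose its ellipticity at the boundary. These are the difficulties that we have to overcome.

In the second part we apply the density theorem to the $\Gamma$-convergence problem of \cite{HV}. Throughout, the metric is $C^\infty$. We do not treat the finitely differentiable shells which are also admitted there.

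\section{Smooth approximation of intrinsically convex $W^{2,2}$ surfaces}

Let $W^{2,p}_g(S)$ denote the set of $u\in W^{2,p}(S,\R^3)$ with $du\cdot du=g$ almost everywhere. Our main result is the following.

\begin{theorem}\label{main}
Let $(M,g)$ be a smooth Riemannian surface and let $S\Subset M$ be a connected open set with nonempty Lipschitz boundary. Assume that the Gauss curvature $K$ is positive on $\overline S$. Let $2\le p<\infty$ and $u\in W^{2,p}_g(S)$. Then there are $C^\infty$ isometric immersions $u_k$, defined on neighbourhoods of $\overline S$, such that
$$u_k\to u\quad\text{strongly in }W^{2,p}(S,\R^3).$$
More generally, if $g_k\to g$ in $C^\infty$, then for large $k$ one can take $u_k$ isometric with respect to $g_k$.
\end{theorem}

Following Darboux, Lewy and Heinz (cf.\ \cite{Heinz,Schulz}), we use conformal parameters for the second fundamental form. The Gauss--Codazzi equations then become a semilinear system for the inverse $z$ of the parametrization. This system does not degenerate. The degeneracy of $u$ appears only in the Jacobian of $z$, and we measure it by a weight $m$.

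We deform $z$, through solutions, so that it pushes the boundary outwards by a distance of order $t$. The deformed map may fold near the boundary. But finiteness of the bending energy will allow us to confine the folds to a layer much thinner than $t$, which we then discard.

Two classical ideas enter besides the conformal parameters: the Cranston--McConnell inequality \cite{CM,BB} for the weighted estimates, and the peak functions of the Rudin--Carleson theorem \cite{Koosis} for the choice of the deformation.

\subsection{Conformal parameters}

By \cite[Theorem 2.1]{HV}, a $W^{2,2}$ isometric immersion of a smooth metric with $K>0$ is smooth in the interior. So $u\in C^\infty(S)$. We choose the unit normal $n$ such that $b=n\cdot\nabla^2u$ is positive definite. This orients $S$.

Patching the vertical directions of Lipschitz charts gives a smooth vector field $V$ which points out of $S$. Let $\Phi_t$ be its flow and set $S_t=\Phi_t(S)$. For $s<t$ near zero,
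\begin{equation}\label{flow}
\dist(S_s,M\setminus S_t)\ge c\,(t-s).
\end{equation}
Replacing $M$ by one of the $S_t$, $t>0$, we may assume that $K>0$ on $M$ and that $M$ has a positive orthonormal frame $\tau_1,\tau_2$. We use this frame to identify vector fields with $\R^2$-valued maps.

Let $\Sigma$ be $S$ with the conformal structure of $b$, and let $z:\Sigma\to M$ be the inclusion. Set $q=\frac12\log K$. For a metric $\gamma'$ on $\Sigma$ and a map $z':\Sigma\to M$ define
$$
\T(z',\gamma')^k=\Delta_{\gamma'}z'^k+\Gamma^k_{ij}(z')\langle dz'^i,dz'^j\rangle_{\gamma'}+\langle d(q\circ z'),dz'^k\rangle_{\gamma'}.
$$
This is the tension field of $z'$ for the torsion-free connection with symbols $\Gamma^k_{ij}+\frac12(\delta^k_j\p_iq+\delta^k_i\p_jq)$. Where $z'$ is a diffeomorphism, let $b(z',\gamma')$ be the positive multiple of $z'_*\gamma'$ whose determinant with respect to $g$ is $K$.

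\begin{lemma}\label{darboux}
The tensor $b'=b(z',\gamma')$ satisfies
$$(\Div\cof b')\dv=\sqrt K\,\T(z',\gamma')\,dA_{\gamma'},$$
where we identify domain and image by $z'$. Hence $b'$ solves the Gauss--Codazzi equations if and only if $\T(z',\gamma')=0$.
\end{lemma}
\begin{proof}
Use coordinates in which $z'$ is the identity, and take the covariant divergence in
$(\cof b')^{ik}\sqrt{\det g}=\sqrt K\,\gamma'^{ik}\sqrt{\det\gamma'}$.
The Codazzi equations say that $\Div\cof b'=0$.
\end{proof}

Let $\gamma$ be a conformal metric on $\Sigma$, so that $\T(z,\gamma)=0$. Norms, $\Delta$ and $dA$ refer to $\gamma$ unless indicated otherwise. With $H$ the mean curvature and $Jz$ the Jacobian, define $m\in(0,1]$ and $e$ by
$$
\frac m{2-m}=\frac{\sqrt K}{H}=\frac{2Jz}{|dz|^2},\qquad e=\frac{|dz|^2}{m}.
$$
We write $\simeq$ for comparability. Since $|b|_g\simeq1/m$, the hypothesis $u\in W^{2,2}$ gives
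\begin{equation}\label{energy}
\int_\Sigma|dz|^2\,dA\le\int_\Sigma e\,dA\simeq\int_Sm^{-2}\dv<\infty .
\end{equation}
The singular values of $dz$ lie between $m|dz|/4$ and $|dz|$. So every function $v$ satisfies
\begin{equation}\label{grad}
|dv|_g\le\frac{4|dv|}{m|dz|},\qquad |dv|_g\dv\le|dv||dz|\,dA .
\end{equation}

No end of $\Sigma$ is a puncture. Otherwise \eqref{energy} would provide loops around it of arbitrarily small $g$-length, whereas noncontractible loops in a collar of $\p S$ cannot be short. Thus $\Sigma$ is the interior of a compact bordered Riemann surface. Each boundary circle has a collar $\{r_0<|\zeta|\le1\}$. We take $\gamma$ smooth on $\overline\Sigma$ and equal to $|d\zeta|^2$ in these collars. Let $\rho$ be the $\gamma$-distance to $\p\Sigma$. For $x$ near $\p\Sigma$, let $B_x$ be the disc with centre $x$ and radius $\rho(x)/2$.

\begin{lemma}\label{bochner}
There is $C_0$ such that $\Delta m\le C_0|dz|^2=C_0\,em$ on $\Sigma$. In each collar, the function $\alpha=g(\p_\zeta z,\tau_1)+i\,g(\p_\zeta z,\tau_2)$ has no zeros and satisfies
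$$|\alpha|\simeq|dz|,\qquad|\p_{\bar\zeta}\alpha|\le C|dz||\alpha|.$$
\end{lemma}
\begin{proof}
Cover $\overline S$ by finitely many isothermal charts $w$. Write $a=\p_\zeta(w\circ z)$ and $\p_{\bar\zeta}(w\circ z)=\bar\varphi\bar a$. Then $a\neq0$ and $m=1-|\varphi|^2$. The equation $\T=0$ reads $a_{\bar\zeta}=|a|^2f(w,\varphi)$, where $f$ is smooth for $|\varphi|\le1$. As $\alpha/a$ is a smooth nonvanishing function of $w$, the claims about $\alpha$ follow.

Since $(\varphi a)_{\bar\zeta}=\overline{a_{\bar\zeta}}$, we also have $\varphi_{\bar\zeta}=\bar a(\bar f-\varphi f)$. Differentiation gives $|\varphi_{\zeta\bar\zeta}|\le C(|a|^2+|a||\varphi_\zeta|)$. Therefore
$$\p_\zeta\p_{\bar\zeta}|\varphi|^2\ge|\varphi_\zeta|^2-2|\varphi_{\zeta\bar\zeta}|\ge-C|a|^2.\qedhere$$
\end{proof}

\subsection{Estimates near the boundary}

\begin{lemma}\label{small}
We have $\rho^2e\to0$ as $\rho\to0$.
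\end{lemma}
\begin{proof}
Suppose that $r^2e\le4$ on a disc $D$ of radius $r$ in a collar. By Lemma \ref{bochner} and the Cauchy transform, $\log|\alpha|$ is within a fixed constant of a harmonic function on $D$. Also $\Delta(-\log m)\ge-C/r^2$. By the mean value inequality for $\log e$ and Jensen's inequality, the value of $r^2e$ at the centre is at most $C\int_De$.

Now let $R=\rho(x)/2$, and let $\mu$ be the maximum of $(R-|y-x|)^2e(y)$ on $B_x$, attained at $y_0$. The disc around $y_0$ of radius $\min\{\frac12(R-|y_0-x|),\,e(y_0)^{-1/2}\}$ is of the above kind. Hence $\min\{\mu/4,1\}\le C\int_{B_x}e$, which tends to zero by \eqref{energy}. Finally, $R^2e(x)\le\mu$.
\end{proof}

Let $G$ denote the Dirichlet Green function of $-\Delta$ on $\Sigma$, and also the corresponding operator. Write $|x-y|$ for the $\gamma$-distance. We use the classical estimate
$G(x,y)\simeq\log\bigl(1+\rho(x)\rho(y)/|x-y|^2\bigr)$,
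which follows from the formula for the disc, Schwarz reflection and the Hopf lemma. It implies $G1\le C\rho$ and
\begin{equation}\label{green}
c\,\frac{\rho(x)\rho(y)}{D(x,y)^2}\le G(x,y)\le C\,\Lambda(x,y)\frac{\rho(x)\rho(y)}{D(x,y)^2},
\end{equation}
where $D(x,y)=\rho(x)+\rho(y)+|x-y|$ and $\Lambda(x,y)=1+\log^+\frac{\rho(y)}{2|x-y|}$.

The next lemma is a version of the Cranston--McConnell inequality.

\begin{lemma}\label{cm}
If $v\ge0$ and $U>0$ is superharmonic on $\Sigma$, then
$$G(vU)\le C\Bigl(\int_\Sigma v+\sup_\Sigma\rho^2v\Bigr)U,$$
with $C$ independent of $v$ and $U$.
\end{lemma}
\begin{proof}
The function $D$ satisfies the triangle inequality, and $D(\cdot,y)\ge\rho(y)$. So \eqref{green} gives
$$G(x,y)G(y,x')\le C\Lambda(x,y)\Lambda(x',y)\,G(x,x').$$
Moreover $\int\Lambda(x,y)^2v(y)\,dy\le C(\int v+\sup\rho^2v)$, because $\rho(y)\simeq\rho(x)$ wherever $\Lambda(x,y)>1$. By Cauchy--Schwarz, the claim holds for $U=G(\cdot,x')$. Every positive superharmonic function is an increasing limit of Green potentials of measures.
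\end{proof}

\begin{proposition}\label{weight}
The following are true:
\begin{enumerate}
\item[(i)] $m\ge c\rho$.
\item[(ii)] There is a superharmonic function $U$ with $m\le U\le Cm$.
\item[(iii)] $\sup_\Sigma m^{-1}G(\one_{\{\rho<r\}}|dz|^2)\to0$ as $r\to0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Set $v_r=C_0e\one_{\{\rho<r\}}$. By \eqref{energy} and Lemmas \ref{small} and \ref{cm}, there are $\omega(r)\to0$ such that $G(v_rU)\le\omega(r)U$ for all positive superharmonic $U$. Fix a small $r$ with $\omega(r)\le\frac12$.

(i) The function $U_0=\min\{G(\cdot,x_0),1\}\simeq\rho$ is superharmonic, and harmonic on $\{\rho<r\}$. So $w=U_0-G(v_rU_0)$ satisfies $U_0/2\le w\le U_0$, and $\Delta w\ge C_0ew$ on $\{\rho<r\}$. Choose $c>0$ with $cw\le m$ on $\{\rho=r\}$. Since $\Delta m\le C_0em$ and $w$ vanishes at $\p\Sigma$, the maximum principle gives $cw\le m$ on $\{\rho<r\}$.

(ii) The function $U=m+C_0G(|dz|^2)$ is finite and superharmonic. As $|dz|^2\le eU$, we get
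$$U\le m+G(v_rU)+C\rho\le m+\tfrac12U+C\rho.$$
Now use (i).

(iii) We have $C_0G(\one_{\{\rho<r\}}|dz|^2)\le G(v_rU)\le\omega(r)U$.
\end{proof}

By (ii) and the weak Harnack inequality in two dimensions,
\begin{equation}\label{harnack}
\bigl(\avg_{B_x}m^4\bigr)^{1/4}\le C\inf_{B_x}U\le Cm(x).
\end{equation}
The lower bound (i) can be improved at almost every boundary point.

\begin{lemma}\label{null}
For every $N$, the set $P_N=\{\theta\in\p\Sigma:\liminf_{y\to\theta}m(y)/\rho(y)\le N\}$ is compact and has length zero.
\end{lemma}
\begin{proof}
It is clearly closed. Let $\theta\in P_N$ and let $x$ lie in a fixed nontangential cone at $\theta$. By the minimum principle, $U\ge c(\inf_{B_x}U)\,G(x,\cdot)$ outside $B_x$. Evaluating along a suitable sequence $y\to\theta$ and using \eqref{green}, we find $\inf_{B_x}U\le CN\rho(x)$. So \eqref{harnack} and Cauchy--Schwarz give
$$
\bigl(\avg_{B_x}|dz|\bigr)^2\le\avg_{B_x}m\cdot\avg_{B_x}e\le CN\int_{B_x}\frac e\rho .
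$$
By Fubini's theorem, for almost every $\theta$ the function $e/\rho$ is integrable over all cones at $\theta$. Hence $\avg_{B_x}|\alpha|\to0$ nontangentially at almost every $\theta\in P_N$.

Let $s$ be the Cauchy transform of the $L^2$ function $\alpha_{\bar\zeta}/\alpha$, extended by zero outside the collar. Then $f=\alpha\exp(-s)$ is holomorphic and has no zeros, and
$$\log|f(x)|\le\log\avg_{B_x}|\alpha|+\avg_{B_x}|s|.$$
Since $s\in W^{1,2}_{loc}(\mathbb C)$, almost every point of the unit circle is a Lebesgue point of $s$. At such points the last term is nontangentially bounded. Thus $f$ has nontangential limit zero almost everywhere on $P_N$. By the Luzin--Privalov theorem \cite{Koosis}, a nonzero holomorphic function cannot do this on a set of positive length.
\end{proof}

We also need a form of Heinz' lower gradient bound \cite{Heinz}. Set $\delta(x)=\dist_g(z(x),\p S)$.

\begin{lemma}\label{heinz}
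Near $\p\Sigma$ we have $\delta\le C\rho|dz|$.
\end{lemma}
\begin{proof}
In an isothermal chart $w$ centred at $z(x)$, the closed disc of radius $\e=c\,\delta(x)$ lies in $S$. Its preimage is a smooth Jordan domain in a collar. Let $\psi$ map the unit disc conformally onto it, with $\psi(0)=x$. By the Schwarz lemma, $|\psi'(0)|\le2\rho(x)$. The map $f=\e^{-1}w\circ z\circ\psi$ is a diffeomorphism of the closed unit disc with
$$f(0)=0,\qquad|\Delta f|\le C\e|\nabla f|^2.$$
It suffices to bound $|\nabla f(0)|$ from below for small $\e$.

For small $\e$ we have $\Delta|f|^2\ge|\nabla f|^2$. So the Green potential of $|\nabla f|^2$ is at most $1$, and $f$ is within $C\e$ of the harmonic extension of its boundary values. Let $\mu=\sup(1-|\zeta|)|\nabla f|$. The interior gradient estimate gives $\mu\le C_1/\vartheta+C\e\vartheta\mu^2$ for all $\vartheta\in(0,\frac12]$. If $\mu\ge4C_1$, then $\vartheta=2C_1/\mu$ leads to a contradiction for small $\e$. So $\mu$ is bounded.

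Suppose that $\e\to0$ and $\nabla f(0)\to0$ along a sequence. By the above and Helly's theorem, a subsequence converges in $C^1_{loc}$ to the harmonic extension of $\exp(i\phi)$. Here $\phi$ is nondecreasing and $\phi(\cdot+2\pi)=\phi+2\pi$. The limit and its gradient vanish at the origin. So for every constant $\phi_0$, the function $\sin(\phi-\phi_0)$ is orthogonal to the trigonometric polynomials of degree at most one. It is nonnegative on an arc and nonpositive on the complementary arc, hence zero almost everywhere. This cannot hold for every $\phi_0$.
\end{proof}

\subsection{The linearized problem}

Let $\Psi(x,y)=\exp_x(y^1\tau_1+y^2\tau_2)$. For a small map $Y:\Sigma\to\R^2$ and a small, smooth, compactly supported symmetric tensor $\kappa$, set
$$z^Y=\Psi(z,Y),\qquad F(Y,\kappa)=(\p_y\Psi)^{-1}\T(z^Y,\gamma+\kappa).$$
By the chain rule and $\T(z,\gamma)=0$,
\begin{equation}\label{F}
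F(Y,0)=\Delta Y+Q(z,Y)[dz,dY],
\end{equation}
where $Q$ is a quadratic form in $(dz,dY)$ with smooth coefficients. We write the derivative of $F$ at the origin as $LY+\mathcal D\kappa$. Then
\begin{equation}\label{L}
L=\Delta+\mathcal B,\qquad|\mathcal BY|\le C\bigl(|dz||dY|+|dz|^2|Y|\bigr).
\end{equation}
Let $\dot b$ be the corresponding variation of $b(z^Y,\gamma+\kappa)$. It is trace-free with respect to $b$, and it depends linearly and pointwise on $(Y,dY,\kappa)$. Lemma \ref{darboux} gives
\begin{equation}\label{lincod}
(\Div\cof\dot b)\dv=\sqrt K\,(LY+\mathcal D\kappa)\,dA .
\end{equation}

If $S$ is not simply connected, we must also keep the immersion single-valued. Fix smooth loops $c_1,\dots,c_\ell$ which freely generate $\pi_1(S)$. Integrating the Gauss--Weingarten equations of $(g,b(z^Y,\gamma+\kappa))$ along the loops $z^Y\circ c_j$ produces $\ell$ rigid motions. In a chart at the identity, they define
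$$P(Y,\kappa)\in\R^{6\ell},\qquad P(0,0)=0.$$
This map is smooth in $\kappa$ and in the $C^1$ norm of $Y$ near the loops. By variation of constants, its derivative at the origin is, up to a fixed isomorphism,
$$
\Bigl(\oint_{c_j}\beta\Bigr)_j,\qquad\beta=(\sigma,\,u\times\sigma),\qquad\sigma=du(\dot b\,\cdot)\times n .
$$
Moving the loops contributes nothing, because the unperturbed connection is flat with trivial holonomy. Using $\nabla du=bn$, the symmetry of $\dot b$ and $\cof b:\dot b=0$, one computes
\begin{equation}\label{dbeta}
d\beta=(f,\,u\times f)\dv,\qquad f=du(\Div\cof\dot b).
\end{equation}

The adjoint of the linearized problem is the equation
\begin{equation}\label{adj}
\sym\nabla\xi=\psi b\quad\text{for some function }\psi .
\end{equation}
Write the $1$-form dual to $\xi$ as $\operatorname{Re}(\bar f\,d\zeta)$. Then \eqref{adj} takes the form $f_{\bar\zeta}=a_1f+a_2\bar f$. By the similarity principle \cite{Vekua}, a smooth solution on a connected open set is either zero or has isolated zeros.

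The next lemma is a unique continuation result from the boundary. It rests on the fact that $\xi$ is, up to lower order terms, a map of integrable distortion in the sense of Iwaniec and \v Sver\'ak \cite{IS}.

\begin{lemma}\label{ucp}
Let $\xi\in W^{1,2}_0(\Sigma,\R^2)$ be smooth and solve \eqref{adj} in a collar of a boundary circle. Then $\xi=0$ in that collar.
\end{lemma}
\begin{proof}
Otherwise $\xi$ has no zeros on some circle $\{\rho=r\}$ in the collar. Let $\mathcal C$ be the part of the collar where $\rho<r$. If $\varpi$ is the off-diagonal entry of the skew part of $\nabla\xi$, then
$$\det\nabla\xi=\psi^2K+\varpi^2,\qquad|\nabla\xi|_g^2=\psi^2|b|_g^2+2\varpi^2.$$
So $m^2|\nabla\xi|^2_g\le C\det\nabla\xi$. The differential $d\xi$ of the frame components differs from $\nabla\xi$ by $O(|\xi|)$. Hence
\begin{equation}\label{dist}
m^2|d\xi|_g^2\le C\det\nolimits_gd\xi+Cm^{-2}|\xi|^2 .
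\end{equation}

The form $\nu_\e=(y^1dy^2-y^2dy^1)/(|y|^2+\e^2)$ has differential $2\e^2(|y|^2+\e^2)^{-2}dy^1\wedge dy^2$. Since $\xi\in W^{1,2}_0(\Sigma)$, Stokes' theorem expresses $\int_{\mathcal C}\xi^*d\nu_\e$ as an integral over $\{\rho=r\}$, which stays bounded as $\e\to0$. So \eqref{dist} and \eqref{energy} give
$$\int_{\mathcal C}\frac{m^2\e^2|d\xi|_g^2}{(|\xi|^2+\e^2)^2}\dv\le C .$$
Set $v_\e=|\xi|^2/(|\xi|^2+\e^2)$. By Cauchy--Schwarz and dominated convergence,
$$
\int_{\mathcal C}|dv_\e|_g\dv\le C\Bigl(\int_{\mathcal C}m^{-2}\frac{\e^2|\xi|^2}{(|\xi|^2+\e^2)^2}\dv\Bigr)^{1/2}\to0 .
$$
Thus $v_\e\to1$ in $W^{1,1}(\mathcal C,g)$. But $v_\e\in W^{1,2}_0(\Sigma)$, and $W^{1,2}_0(\Sigma)\subset W^{1,1}_0(S)$ by \eqref{grad} and \eqref{energy}. This contradicts the continuity of the trace on $\p S$.
\end{proof}

\begin{lemma}\label{hilbert}
There is a finite-dimensional space $E$ of smooth, compactly supported symmetric tensors with the following properties:
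\begin{enumerate}
\item[(i)] The operator $(Y,\kappa)\mapsto LY+\mathcal D\kappa$ maps $W^{1,2}_0(\Sigma)\times E$ onto $W^{-1,2}(\Sigma)$.
\item[(ii)] The derivative of $P$ maps the kernel of this operator onto $\R^{6\ell}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{small} and Hardy's inequality,
\begin{equation}\label{hardy}
\|\rho\one_{\{\rho<r\}}\mathcal BY\|_{L^2}\le o(1)\,\|Y\|_{W^{1,2}_0}\qquad(r\to0).
\end{equation}
Also $\|f\|_{W^{-1,2}}\le C\|\rho f\|_{L^2}$. Hence $\mathcal B:W^{1,2}_0\to W^{-1,2}$ is compact, and $L$ is Fredholm. It is therefore enough to prove (i) and (ii) when all smooth, compactly supported $\kappa$ are allowed.

(i) Let $\eta\in W^{1,2}_0$ annihilate the range. It is smooth in $\Sigma$, since $L^*\eta=0$. The vector field $\xi=\eta/\sqrt K$ belongs to $W^{1,2}_0(\Sigma)$ as well. Take $Y=0$ in \eqref{lincod}. Every smooth, compactly supported $\dot b$ with $\cof\dot b:b=0$ arises from some $\kappa$, so $\int\nabla\xi:\cof\dot b\dv=0$ for all of them. This is \eqref{adj}. By Lemma \ref{ucp} and the similarity principle, $\xi=0$.

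(ii) On the kernel, $\beta$ is smooth and closed by \eqref{lincod} and \eqref{dbeta}. Suppose that (ii) fails. By Poincar\'e duality there is a closed, compactly supported, $\R^6$-valued $1$-form $\vartheta$, which is not the differential of a compactly supported function, such that $\int\beta\wedge\vartheta=0$ on the kernel. By (i) there is $\eta\in W^{1,2}_0$ with
$$\langle LY+\mathcal D\kappa,\eta\rangle=\int\beta\wedge\vartheta\quad\text{for all }(Y,\kappa).$$
Again $\eta$ is smooth. The field $\xi=\eta/\sqrt K$ solves \eqref{adj} off the support of $\vartheta$, so it vanishes near $\p\Sigma$.

On the universal cover write $\vartheta=d(\lambda_1,\lambda_2)$, with $\lambda=(\lambda_1,\lambda_2)$ equal to zero on one lift of a thin collar. Integrating by parts and using \eqref{dbeta}, we see that
$$\xi-(\lambda_1+\lambda_2\times u)^{\tan}$$
solves \eqref{adj} on the whole cover. It vanishes on an open set, hence everywhere. So on each lift of each thin collar, $\lambda$ is constant and the Killing field $\lambda_1+\lambda_2\times u$ equals $\psi n$ for some $\psi$. The Killing equation gives $\psi b=0$, so $\psi=0$, and therefore $\lambda=0$ there. Deck transformations change $\lambda$ by constants, which must thus be zero. So $\lambda$ descends to a compactly supported function on $S$, a contradiction.
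\end{proof}

We now pass to spaces in which the nonlinear problem is smooth. Fix a compact set $\Sigma_0\subset\Sigma$ whose interior contains the loops, the supports of the elements of $E$, and the complement of the collars. Let $\Y$ be the Banach space of functions, scalar or $\R^2$-valued, for which
$$
\|f\|=\sup_\Sigma\frac{G|f|}m+\operatorname*{ess\,sup}_{\Sigma\setminus\Sigma_0}\frac{\rho^2|f|}m+\|f\|_{L^4(\Sigma_0)}
$$
is finite. This norm is monotone in $|f|$. By Cauchy--Schwarz, Lemma \ref{small} and Proposition \ref{weight},
\begin{equation}\label{norms}
\|f_1f_2\|^2\le\|f_1^2\|\,\|f_2^2\|,\qquad\|1\|<\infty,\qquad\lim_{r\to0}\bigl\|\one_{\{\rho<r\}}|dz|^2\bigr\|=0 .
\end{equation}
Let $\X$ be the Banach space of all $Y\in W^{2,4}_{loc}(\Sigma,\R^2)$ for which the norm
$$\|Y\|_\X=\sup|Y|+\|\Delta Y\|+\bigl\||dY|^2\bigr\|^{1/2}$$
is finite. It contains $C^\infty(\overline\Sigma,\R^2)$. It also contains $V\circ z$, because $|\Delta(V\circ z)|\le C|dz|^2$.

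\begin{lemma}\label{pot}
If $f\in\Y$ and $Y=Gf$, then
$$|Y|+\rho|dY|\le C\|f\|\,m,\qquad\|Y\|_\X\le C\|f\|.$$
\end{lemma}
\begin{proof}
By definition $|Y|\le\|f\|m$. Near the boundary, the interior estimate
$$\rho|dY|(x)\le C\avg_{B_x}|Y|+C\rho(x)^2(\avg_{B_x}|f|^4)^{1/4}$$
and \eqref{harnack} give the gradient bound. On compact sets it is standard.

It remains to bound $G(|dY|^2)$. With $\mu=\sup|Y|$, the function $w=\mu G|f|-\frac12|Y|^2$ is nonnegative and satisfies $-\Delta w\ge|dY|^2$. Hence $G(|dY|^2)\le w\le\|f\|^2m$.
\end{proof}

By \eqref{F} and \eqref{norms}, the map $(F,P)$ is smooth from a neighbourhood of the origin in $\X\times E$ into $\Y\times\R^{6\ell}$. Indeed, $F(Y,0)-\Delta Y$ is a sum of bounded bilinear expressions in $(dz,dY)$, multiplied by smooth superposition operators on $L^\infty$. And $\kappa$ alters $F$ only on $\Sigma_0$, where $\X$ embeds into $W^{2,4}$. Denote the derivative of $(F,P)$ at the origin by $\A$.

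\begin{proposition}\label{inverse}
The operator $\A$ has a bounded linear right inverse $\RR$ of the form $\RR w=(Gf,\kappa)$, with $\|f\|+|\kappa|\le C\|w\|$.
\end{proposition}
\begin{proof}
For small $r$, the operator $\one_{\{\rho<r\}}\mathcal BG$ is a contraction on $\Y$, by \eqref{L}, \eqref{norms} and Lemma \ref{pot}. It is also a contraction on $L^2(\rho^2dA)$, by \eqref{hardy}. Set $L_r=\Delta+\one_{\{\rho<r\}}\mathcal B$. The Neumann series then solves $L_rY=f$ in $G\Y$ for every $f\in\Y$. If $f$ is bounded and compactly supported, the solution also lies in $W^{1,2}_0$. It is unique in that space by \eqref{hardy}.

Consequently, if $Y\in W^{1,2}_0$ and $LY$ is bounded and compactly supported, then $Y\in G\Y$, with the corresponding estimate. Indeed, by interior regularity $L_rY$ is bounded and compactly supported as well.

Given $f\in\Y$, we first solve $L_rY=f$. The error $LY-f$ is bounded and compactly supported. We remove it by Lemma \ref{hilbert} (i). Then we adjust the second component of $\A$ by Lemma \ref{hilbert} (ii). Both corrections lie in $G\Y\times E$, by the previous paragraph.
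\end{proof}

For $Z\in\X$ define
$$[Z]=\limsup_{\rho\to0}\Bigl(|Z|+\frac\rho m|dZ|\Bigr).$$
By Lemma \ref{pot}, $[Gf]\le C\|f\|$. The next proposition provides the direction in which we deform $z$.

\begin{proposition}\label{field}
For every $\e>0$ there exist $Z\in\X$ and $\kappa\in E$ with
$$\A(V\circ z+Z,\kappa)=0,\qquad[Z]\le\e .$$
\end{proposition}
\begin{proof}
Let $(Gf_1,\kappa_1)=-\RR\A(V\circ z,0)$. Outside $\Sigma_0$, the equation and \eqref{L} give
$$|f_1|\le C\bigl(|dz|^2+|dz||dGf_1|\bigr).$$
By \eqref{norms}, we can fix a small $r$ such that $[G(\one_{\{\rho<r\}}f_1)]\le\e/3$. The rest, $Z_0=G(\one_{\{\rho\ge r\}}f_1)$, is harmonic on $\{\rho<r\}$ and vanishes on $\p\Sigma$. So it extends harmonically across $\p\Sigma$. Its gradient need not be small compared with $m/\rho$ near the set $P_N$ of Lemma \ref{null}. We now correct this.

We work in one collar and with one component of $Z_0$ at a time. The function $f=\p_\zeta Z_0$ is holomorphic near the annulus $\{1-r/2\le|\zeta|\le1\}$. Let $N$ be large. By Lemma \ref{null} there are smooth functions $\chi_j$ on the unit circle with
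$$0\le\chi_j\le1,\qquad\chi_j=1\text{ on }P_N,\qquad\|\chi_j\|_{L^2}\to0 .$$
Let $\Theta_j$ be holomorphic in the unit disc, with $\operatorname{Re}\Theta_j=\chi_j$ on the circle and $\Theta_j(0)$ real. Set $k_j=1-\exp(-N\Theta_j)$. This function is smooth on the closed disc, and
$$|1-k_j|\le1,\qquad|1-k_j|=\exp(-N)\text{ on }P_N,\qquad|k_j|\le N|\Theta_j| .$$
In particular $k_j\to0$ in the Hardy space $H^2$. Expand $k_jf=\sum_\nu a_{j,\nu}\zeta^\nu$ and define
$$Z_j=-2\chi\operatorname{Re}\sum_{\nu\ne-1}\frac{a_{j,\nu}}{\nu+1}\zeta^{\nu+1}.$$
Here $\chi$ is a fixed cutoff, equal to $1$ near the circle and supported in $\{\rho<r/3\}$.

Since $k_jf\to0$ in $L^2$ on both boundary circles of the annulus, we have $a_{j,-1}\to0$. By Cauchy--Schwarz, $Z_j\to0$ uniformly. Moreover $Z_j\to0$ in $C^\infty_{loc}(\Sigma)$, the Laplacians $\Delta Z_j$ tend to zero uniformly, and the gradients $dZ_j$ are uniformly bounded. By \eqref{L} and \eqref{norms}, it follows that $\A(Z_j,0)\to0$.

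Near the circle,
$$\p_\zeta(Z_0+Z_j)=(1-k_j)f+a_{j,-1}/\zeta .$$
At boundary points outside $P_N$ we have $\limsup\rho/m\le1/N$. At points of $P_N$ we use $\rho/m\le C$ and the smallness of $1-k_j$. Thus
$$\limsup_{j\to\infty}\,[Z_0+Z_j]\le C\bigl(N^{-1}+\exp(-N)\bigr)\sup_{\p\Sigma}|dZ_0| ,$$
which is less than $\e/3$ for large $N$. For large $j$, the pair
$$(Z,\kappa)=(Gf_1+Z_j,\kappa_1)-\RR\A(Z_j,0)$$
has the required properties.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $\e>0$ be small; it is fixed below. Constants without a subscript do not depend on $\e$. Let $X=(V\circ z+Z,\kappa)$ be as in Proposition \ref{field}.

For small $t>0$, let $g_t$ be any smooth metric with $\|g_t-g\|_{C^5}\le t^2$ near $\overline S$; for example $g_t=g$. Define $(F_t,P_t)$ like $(F,P)$, with the same $\Psi$, but using $g_t$ in $\T$, in $b(\cdot,\cdot)$ and in the Gauss--Weingarten equations. Near the origin it differs from $(F,P)$ by $O(t^2)$ in $C^1$. Since $\A X=0$ and $\A\RR=\mathrm{id}$, the map
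$$w\mapsto w-(F_t,P_t)(tX+\RR w)$$
is a contraction of a ball of radius $C_\e t^2$. Its fixed point gives a zero $(Y_t,\kappa_t)$ of $(F_t,P_t)$ with
$$Y_t=t\,V\circ z+W_t,\qquad W_t=tZ+Gf_t,\qquad\|f_t\|\le C_\e t^2,\qquad|\kappa_t|\le C_\e t .$$
By elliptic regularity $z_t=z^{Y_t}$ is smooth. We regard it as a map from $S$ to $M$. It converges to the identity uniformly and in $C^1_{loc}$.

By Lemma \ref{pot} and $[Z]\le\e$, there is $r_\e>0$ such that, for small $t$,
$$|W_t|+\frac\rho m|dW_t|\le3\e t\quad\text{on }\{\rho<r_\e\}.$$
Together with \eqref{grad} and Lemma \ref{heinz}, this yields
\begin{equation}\label{key}
|dW_t|_g\le\frac{C\e t}{\rho|dz|}\le\frac{C\e t}{\delta}\quad\text{on }\{\rho<r_\e\}.
\end{equation}
On $S_{-t/3}$ we have $\delta\ge ct/3$, by \eqref{flow}. So on all of $S_{-t/3}$ the matrix of $dz_t$ in the frame $\tau_1,\tau_2$ is within $C\e+C_\e t$ of the identity. On $\p S_{-t/3}$, moreover,
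$$\dist(z_t,\Phi_t)\le C(\e t+t^2).$$
Fix $\e$ so small that, for small $t$, the first of these errors is below $1/10$ and the second is below $ct/3$.

The flow $\Phi_t$ maps $S_{-t/3}$ onto $S_{2t/3}$. By \eqref{flow}, the geodesic homotopy from $z_t$ to $\Phi_t$ keeps $\p S_{-t/3}$ outside $S_{t/3}$. So $z_t|_{S_{-t/3}}$ has degree one over $S_{t/3}$. Its Jacobian is positive. Hence it maps an open set $O_t\subset S_{-t/3}$ diffeomorphically onto $S_{t/3}$, which is a neighbourhood of $\overline S$.

By Lemma \ref{darboux}, the tensor $b_t=b(z_t,\gamma+\kappa_t)$ solves the Gauss--Codazzi equations of $g_t$ on $S_{t/3}$. The loops $z_t\circ c_j$ generate $\pi_1(S_{t/3})$, and $P_t=0$ says that their holonomy is trivial. By Bonnet's theorem there is a smooth isometric immersion $u_t$ of $(S_{t/3},g_t)$ with second fundamental form $b_t$. We normalize it so that its position and orthonormal frame at one point agree with those of $u$.

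On $O_t$ the map $z_t$ distorts lengths by a bounded factor, and $\gamma+\kappa_t\simeq\gamma$. Therefore
$$|b_t|_g\circ z_t\le C|b|_g\quad\text{on }O_t .$$
As the Jacobian of $z_t$ is bounded there, the functions $|b_t|_g^p$ are equi-integrable on $S$. Also $b_t\to b$ locally uniformly. Hence $b_t\to b$ in $L^p(S)$.

The Gauss--Weingarten equations now give $u_t\to u$ in $C^1_{loc}(S)$. The maps $u_t$ are uniformly Lipschitz, and their $g_t$-Hessians are $b_tn_t$. It follows that $u_t\to u$ in $W^{2,p}(S)$. For a given sequence $g_k\to g$, take $t=\|g_k-g\|_{C^5}^{1/2}+1/k$ and $g_t=g_k$. \qed

\subsection{The exponent is sharp}

Positively curved discs without smooth isometric immersions go back to Gromov and Rokhlin \cite{GR}. The following borderline example uses the index argument of Cohn-Vossen.

\begin{proposition}\label{sharp}
There is a smooth metric with $K>0$ on the closed disc which has an isometric embedding that is smooth in the interior and lies in $W^{2,p}$ for all $p<2$, but which has no isometric immersion that is smooth up to the boundary. By Theorem \ref{main}, it has none in $W^{2,2}$ either.
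\end{proposition}
\begin{proof}
Choose a smooth function $r$ on $[0,s_0]$ with $r(s)=\sin s$ near $0$, with $r>0$ and $r''<0$ on $(0,s_0]$, and with $r'(s_0)=-1$. The metric $ds^2+r^2d\theta^2$ has $K=-r''/r>0$. It is realized by
$$u=\Bigl(r\cos\theta,\ r\sin\theta,\ \int_0^s\sqrt{1-r'^2}\Bigr).$$
Near $s_0$ the principal curvatures are comparable to $(s_0-s)^{-1/2}$ and $(s_0-s)^{1/2}$. So $u\in W^{2,p}$ for all $p<2$, and $b(\p_\theta,\p_\theta)\to0$ at the boundary.

Suppose that $b'>0$ is the second fundamental form of an isometric immersion which is smooth up to the boundary. Then $T=b'-b$ satisfies $T(\p_\theta,\p_\theta)>0$ near $s_0$. It is a Codazzi tensor, and it is trace-free with respect to $b+b'$ because $\det b'=\det b$. In conformal coordinates for $b+b'$ we thus have $T=\operatorname{Re}(f\,d\zeta^2)$ with $f_{\bar\zeta}=a_1f+a_2\bar f$. By the similarity principle, the zeros of $T$ are isolated and its null line fields have negative index at each of them. But these line fields are transversal to the circles $s=\mathrm{const}$ near $s_0$. So their indices sum to $1$, a contradiction.
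\end{proof}

\subsection{A consequence of Theorem \ref{main}}

Fix $S$ as in Theorem \ref{main}. For a smooth metric $g$ with $K>0$ on $\overline S$, let
$$\mathcal E(g)=\inf\Bigl\{\int_S|b|_g^2\dv:u\in W^{2,2}_g(S)\Bigr\}\in(0,\infty]$$
be its least bending energy.

\begin{proposition}
The infimum is unchanged if $u$ is required to be smooth up to the boundary. In particular, $\mathcal E(g)$ is finite if and only if $g$ has an isometric immersion which is smooth on $\overline S$. Moreover, $\mathcal E$ is continuous in the $C^\infty$ topology, so its finiteness is an open condition on $g$.
\end{proposition}
\begin{proof}
Theorem \ref{main} gives the first two claims, and also upper semicontinuity. If $g_k\to g$, then $g_k$-isometric immersions with bounded energy and mean zero are bounded in $W^{2,2}$. A subsequence converges weakly in $W^{2,2}$ and strongly in $W^{1,2}$ to an element of $W^{2,2}_g(S)$. This gives lower semicontinuity.
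\end{proof}

\section{Homogenization for convex shells}

\subsection{Energy functionals}

We recall the setting of \cite[Section 3]{HV}. Let $S\subset\R^3$ be the interior of a smooth, compact, simply connected surface with boundary, given by one chart, with $K>0$ on $\overline S$. Let $g$ be its induced metric and $n$ its normal. The shell of thickness $h$ is $S^h=\{x+tn(x):x\in S,\ |t|<h/2\}$. Set $\Theta^h(x+tn)=x+(t/h)n$, and let $r(x+tn)\in\R^2$ be the chart coordinates of $x$.

The stored energy $W(x,y,F)$ is continuous in $x\in S^1$, $\mathbb Z^2$-periodic in $y$ and frame indifferent in $F$. It is bounded below by $c\dist^2(F,SO(3))$, and bounded above by $C\dist^2(F,SO(3))$ near $SO(3)$. It has a quadratic expansion at the identity, uniformly in $(x,y)$. For a period $\e=\e(h)$, the energy of a deformation $v$ is
$$J^h(v)=\frac1h\int_{S^h}W\bigl(\Theta^h(x),r(x)/\e,\nabla v(x)\bigr)\,dx .$$
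We assume that $h/\e\to\gamma_0\in[0,\infty]$, and that $\e^2\ll h$ if $\gamma_0=0$.

The limiting functional is
$$I(u)=\int_S\mathcal Q_{\gamma_0}\bigl(x,\mathbf S^r_u(x)\bigr)\dv\qquad\text{for }u\in W^{2,2}_g(S),$$
and $I=\infty$ otherwise. Here $\mathbf S^r_u$ is the difference of the Weingarten maps of $u$ and of $S$. The quadratic form $\mathcal Q_{\gamma_0}$ is given by the cell formula in \cite[Section 3.4]{HV}.

\subsection{Main result}

For $v^h\in W^{1,2}(S^h,\R^3)$ we write $y^h=v^h\circ(\Theta^h)^{-1}$. Maps on $S$ are extended to $S^1$ constantly along normals.

\begin{theorem}
The functionals $h^{-2}J^h$ $\Gamma$-converge to $I$ in the following sense.
\begin{enumerate}
\item[(i)] If $h^{-2}J^h(v^h)$ is bounded and $y^h$, minus its mean, converges to $u$ in $L^2(S^1)$, then $\liminf h^{-2}J^h(v^h)\ge I(u)$.
\item[(ii)] For every $u\in W^{2,2}_g(S)$ there are $v^h$ such that $y^h\to u$ in $W^{1,2}(S^1)$ and $h^{-2}J^h(v^h)\to I(u)$.
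\end{enumerate}
\end{theorem}
\begin{proof}
In \cite[Theorem 3.2]{HV}, statement (i) is proved in full. Statement (ii) is proved there for those $u$ which are strong $W^{2,2}$ limits of $W^{2,\infty}$ isometric immersions. By Theorem \ref{main}, every $u\in W^{2,2}_g(S)$ is such a limit.
\end{proof}

\end{document}
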